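\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{assump}[theorem]{Assumptions}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\DIV}{div}
\newcommand{\eps}{\varepsilon}
\newcommand{\oo}{\Omega}
\newcommand{\oe}{}
\newcommand{\Oe}{\Omega_\eps}
\newcommand{\Oh}{\widehat\Omega_\eps}
\newcommand{\rr}{\mathbb R}
\newcommand{\T}{\mathcal T}
\newcommand{\F}{\mathcal F}
\newcommand{\M}{\mathcal M}
\newcommand{\R}{\mathcal R}
\newcommand{\DD}{\mathbb D}
\newcommand{\KK}{\mathbb K}
\newcommand{\MM}{\mathbb M}
\newcommand{\VV}{\mathbb V}
\newcommand{\ee}{\mathbf e}
\newcommand{\nd}{\nabla^\delta}
\newcommand{\Hper}{H^1_{\mathrm{per}}(Y_*)}
\newcommand{\wt}{\widetilde}

\begin{document}
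\title{Optimal corrector estimates for a thermo-diffusion model\\ with weak thermal coupling on Lipschitz domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
We determine the exact order of the homogenization error for a high-contrast thermo-diffusion system in a perforated medium, for which Muntean and Reichelt proved the rate $\sqrt\eps$ on rectangular domains. The concentration converges with rate $\eps$, uniformly in time. The temperature and the two gradients converge with rate $\eps$ away from the boundary and with rate $\sqrt\eps$ globally. Examples show that these rates cannot be improved. The estimates hold on every bounded Lipschitz domain, with bounded measurable coefficients and without logarithmic loss. They extend to all scalings $\eps^\alpha$, $\eps^\beta$ of the coupling terms with $\alpha\ge0$ and $\beta\ge1$, and they fail in general for $\beta<1$. The proof combines second-order correctors, boundary layer estimates and a square function estimate in time.
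\end{abstract}

\section{Introduction}

We study the accuracy of the two-scale approximation of the thermo-diffusion system of Krehel, Aiki and Muntean \cite{KAM}, in the scaling of Muntean and Reichelt \cite{MR}. The concentration $u_\eps$ has diffusivity of order one, the temperature $\theta_\eps$ has conductivity of order $\eps^2$, and the cross terms carry the factors $\eps^\alpha$ and $\eps^\beta$. Let $\oo$ be the macroscopic domain, $Y_*$ the perforated cell, $\T$ the unfolding operator, and
\[
\rho(x):=\operatorname{dist}(x,\partial\oo),\qquad \varpi:=\min\{1,\sqrt\eps\,e^{\rho/\eps}\}.
\]
We write $\|\cdot\|_{p,2}$ for the norm of $L^p(0,T;L^2(\oo\times Y_*))$. For data that are accurate to order $\eps$ we prove
\begin{align}\label{main}
&\|\T u_\eps-u\|_{\infty,2}+\|(\rho+\sqrt\eps)(\T\nabla u_\eps-\nabla u-\nabla_yU)\|_{2,2}\nonumber\\
&\quad+\|\varpi(\T\theta_\eps-\Theta)\|_{\infty,2}+\|\varpi(\T(\eps\nabla\theta_\eps)-\nabla_y\Theta)\|_{2,2}\le C\eps,
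\end{align}
where $(u,\Theta)$ solves the two-scale system and $U$ is the usual corrector. Theorem 3.6 of \cite{MR} bounds the four unweighted norms by $C\sqrt\eps$, for $\alpha=\beta=1$ and a box tiled exactly by cells. Both weights in \eqref{main} are at least $\sqrt\eps$, and we go beyond that theorem in four respects.
\begin{enumerate}
\item[(i)] The rate for the concentration is $\eps$. The same holds for the gradients in the interior, and for the temperature outside a strip of width $\frac12\eps|\ln\eps|$.
\item[(ii)] The rate $\eps$ in the first norm and the rate $\sqrt\eps$ in the other three unweighted norms are optimal, already in the setting of \cite{MR}.
\item[(iii)] The domain is an arbitrary bounded Lipschitz domain and $\eps$ is arbitrary. For the rate $\sqrt\eps$ this was conjectured in \cite[Remark 2.2]{MR}.
\item[(iv)] All $\alpha\ge0$ and $\beta\ge1$ are covered, and this range is maximal. For $0<\alpha<1$ or $1<\beta<2$ we obtain the order $\eps$ by keeping the small coupling constants in the two-scale system.
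\end{enumerate}

For the related model with conductivity of order one, Khoa and Muntean \cite{KM} also obtain the rate $\sqrt\eps$. For linear problems in sufficiently smooth domains, the rate $\eps$ in $L^2$ is known; see \cite{Gri,Sus} for the elliptic and \cite{MS,GS} for the parabolic case. The recent extension \cite{Sen} obtains this rate under an $H^2$-type regularity hypothesis on the effective problem, which general Lipschitz domains do not satisfy. On such domains the best elliptic $L^2$ estimates that we know of, for general $L^2$ data, lose a logarithmic factor \cite{KLS,Xu}. On perforated Lipschitz domains, \cite{WXZ} gives $\eps^{5/6}|\ln\eps|^{2/3}$ for elasticity with Dirichlet data. To our knowledge, (i) and (iii) together are therefore new even for the linear Neumann problem; see Section \ref{sec:disc}.

We borrow several ideas: Steklov smoothing from \cite{ZP}, the duality argument from \cite{Gri,Sus}, and the use of parameter-dependent resolvent estimates from \cite{MS}. The splitting of the effective solution into an $H^2$ part and a harmonic part, and the derivation of layer estimates from the rate $\sqrt\eps$, follow \cite{KLS,Shen}. It is also classical that the third-order effective operator vanishes for symmetric coefficients, see e.g.\ \cite{MV}. Our main observation is that this cancellation makes the boundary part of the residual decay like $(\eps/\rho)^2$ instead of $\eps/\rho$, which removes the logarithm.

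Section \ref{sec:model} presents the microscopic and the two-scale problem. Sections \ref{sec:ops} and \ref{sec:aux} contain the operators and the linear estimates. The main theorem is proved in Section \ref{sec:main} and its optimality in Section \ref{sec:opt}. A discussion follows in Section \ref{sec:disc}, and two lemmas are proved in the appendices.

\section{The thermo-diffusion model}\label{sec:model}

\subsection{Equations, notation and assumptions}

Put $\tau_\eps:=\tau\eps^\alpha$ and $\mu_\eps:=\mu\eps^{\beta-1}$, and write $F^\eps(x):=F(x/\eps)$ for periodic $F$. For $0<\eps\le1$ we consider, in $(0,T)\times\Oe$,
\begin{equation}\label{micro}
\begin{aligned}
\dot u_\eps&=\DIV(\DD^\eps\nabla u_\eps)+\tau_\eps\nabla u_\eps\cdot\nd\theta_\eps+R(u_\eps),\\
\dot\theta_\eps&=\DIV(\eps^2\KK^\eps\nabla\theta_\eps)+\mu_\eps\,\eps\nabla\theta_\eps\cdot\nd u_\eps ,
\end{aligned}
\end{equation}
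with initial values $u_\eps^0,\theta_\eps^0$. On the pore surface $\Gamma_\eps$ we impose
\begin{equation}\label{bc}
-\DD^\eps\nabla u_\eps\cdot\nu=\eps(au_\eps+bv_\eps),\qquad-\eps^2\KK^\eps\nabla\theta_\eps\cdot\nu=\eps g\theta_\eps ,
\end{equation}
and on the rest of $\partial\Oe$ both fluxes vanish. Let $Y=[0,1)^d$ with $d\ge2$.

\begin{assump}\label{as:geo}
The set $\oo\subset\rr^d$ is a bounded Lipschitz domain. The cell $Y_*\subset(0,1)^d$ is a connected Lipschitz domain. The intersections of $\partial Y_*$ with opposite faces of $Y$ are translates of each other and have positive surface measure.
\end{assump}

We set $\Gamma:=\partial Y_*\setminus\partial Y$, $m:=|Y_*|$ and $\langle F\rangle:=m^{-1}\int_{Y_*}F$. As suggested in \cite[Remark 2.2]{MR}, we cover $\oo$ by a slightly larger polytope. With $N_\eps:=\{\xi\in\mathbb Z^d: \eps(\xi+(0,1)^d)\cap\oo\neq\emptyset\}$ let
\[
\Oh:=\bigcup_{\xi\in N_\eps}\eps(\xi+Y),\qquad \Oe:=\operatorname{int}\bigcup_{\xi\in N_\eps}\eps(\xi+\overline{Y_*}),\qquad\Gamma_\eps:=\bigcup_{\xi\in N_\eps}\eps(\xi+\Gamma).
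\]
For a box tiled by cells this is the geometry of \cite{MR}. The space $H^1(\Oe)$ consists of the cellwise $H^1$ functions whose traces agree on common faces, and $\Hper$ is defined in the same way.

The mollifier $J_\delta\in C_c^\infty(\rr^d)$ is fixed. For $\varphi$ on $\Oe$ and $\Phi$ on $\oo\times Y_*$ we define
\[
\nd\varphi:=\nabla J_\delta*(1_{\Oe}\varphi),\qquad \nd\Phi:=\nabla J_\delta*\Big(1_\oo\int_{Y_*}\Phi\,dy\Big).
\]
The second formula also applies to functions independent of $y$. In both cases the $W^{1,\infty}(\rr^d)$ norm of the result is bounded by a constant times the $L^1$ norm of the argument.

\begin{assump}\label{as:data}\hfill
\begin{enumerate}
\item[(i)] The matrices $\DD,\KK\in L^\infty(Y_*;\rr^{d\times d})$ are symmetric and uniformly elliptic.
\item[(ii)] We have $\tau,\mu,a,b,g,\alpha\ge0$ and $\beta\ge1$. The function $R$ is Lipschitz and $R(0)=0$.
\item[(iii)] $\|u_\eps^0\|_{L^2(\Oe)}+\|\theta^0_\eps\|_{L^\infty(\Oe)}+\sqrt\eps\|v_\eps\|_{L^2((0,T)\times\Gamma_\eps)}\le C_0$.
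\item[(iv)] The limit data satisfy $u^0\in H^1(\oo)$, $\Theta^0\in H^1(\oo;L^2(Y_*))\cap L^\infty(\oo\times Y_*)$ and $\VV\in L^2(0,T;H^1(\oo;L^2(\Gamma)))$.
\end{enumerate}
\end{assump}

The $x$-regularity of $\Theta^0$ is implied by the regularity of $\Theta$ that is used in \cite{MR}.

By $\|\cdot\|$ and $\|\cdot\|_1$ we denote the spatial $L^2$ and $H^1$ norms over the set on which a function is defined. Repeated indices are summed. The constants $C,c,r>0$ do not depend on $\eps$. A tilde denotes the extension from $\oo$ to $\rr^d$ by reflection in Lipschitz charts. This extension is linear, bounded in $L^2$, $L^\infty$ and $H^1$, and supported in a fixed ball.

\subsection{Solvability and a priori bounds}

\begin{theorem}\label{th:micro}
Problem \eqref{micro}--\eqref{bc} has a unique weak solution with $u_\eps,\theta_\eps\in C([0,T];L^2(\Oe))\cap L^2(0,T;H^1(\Oe))$. It satisfies $|\theta_\eps|\le C_0$ and
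\[
\sup_t\|u_\eps\|^2+\int_0^T\big(\|\nabla u_\eps\|^2+\|\eps\nabla\theta_\eps\|^2\big)dt\le C .
\]
\end{theorem}
\begin{proof}
Let $\theta\in C([0,T];L^2(\Oe))$ with $|\theta|\le C_0$. The drift $\tau_\eps\nd\theta$ is uniformly bounded, so the first equation has a unique solution $u$ with the stated bound. Here the term with $v_\eps$ is controlled by the cellwise trace inequality $\eps\|\varphi\|^2_{L^2(\Gamma_\eps)}\le C(\|\varphi\|^2+\|\eps\nabla\varphi\|^2)$. Let $\theta'$ solve the second equation with this $u$. Testing with $(\pm\theta'-C_0)_+$ and with $\theta'$ gives the remaining bounds. The energy estimates for differences give $\|\theta_1'(t)-\theta_2'(t)\|^2\le C\int_0^t\|\theta_1-\theta_2\|^2$. Hence an iterate of $\theta\mapsto\theta'$ is a contraction.
\end{proof}

The same proof works for $0\le\beta<1$. Only the uniform bound on $\eps\nabla\theta_\eps$ is lost.

\subsection{The two-scale system}

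Let $\chi_j,\chi_{jk}\in\Hper$ be the functions of mean zero for which the fluxes
\[
q_j:=\DD(\ee_j+\nabla\chi_j),\qquad q_{jk}:=\DD(\nabla\chi_{jk}+\chi_j\ee_k)
\]
satisfy, for all $\Phi\in\Hper$,
\begin{equation}\label{cell}
\langle q_j\cdot\nabla\Phi\rangle=0,\qquad\langle q_{jk}\cdot\nabla\Phi\rangle=\big\langle(q_j-\langle q_j\rangle)\cdot\ee_k\,\Phi\big\rangle .
\end{equation}
Define $\DD_0\ee_j:=\langle q_j\rangle$, $\MM\ee_j:=\langle\ee_j+\nabla\chi_j\rangle$ and $L:=\DIV\DD_0\nabla$. The matrix $\DD_0$ is symmetric and positive definite. Testing the second equation with $\chi_i$ and the first with $\chi_{jk}$, and using the symmetry of $\DD$, we find
\begin{equation}\label{skew}
c_{ijk}:=\langle q_{jk}\cdot\ee_i\rangle=\langle(\chi_jq_i-\chi_iq_j)\cdot\ee_k\rangle=-c_{jik}.
\end{equation}

For parameters $\tau_0\in[0,\tau]$ and $\mu_0\in[0,\mu]$ the two-scale system reads
\begin{equation}\label{macro}
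\begin{aligned}
\dot u&=Lu+\tau_0\MM\nabla u\cdot\nd\Theta+R(u)-\frac1m\int_\Gamma(au+b\VV)\,d\sigma&&\text{in }\oo,\\
\dot\Theta&=\DIV_y(\KK\nabla_y\Theta)+\mu_0\nabla_y\Theta\cdot\nd u&&\text{in }\rr^d\times Y_* .
\end{aligned}
\end{equation}
Here $\DD_0\nabla u\cdot\nu=0$ on $\partial\oo$, $-\KK\nabla_y\Theta\cdot\nu=g\Theta$ on $\Gamma$, and $\Theta$ is periodic in $y$. The initial values are $u^0$ and $\wt\Theta^0$. The values of $\Theta$ for $x\notin\oo$ do not influence those for $x\in\oo$. We put $U:=\chi_j(y)\partial_ju$. All constants below are uniform in $\tau_0$ and $\mu_0$.

\begin{rem}
For $\tau_0=0$ and $\mu_0=\mu$ this is the limit system of \cite{MR}, up to three adjustments. The sign of the surface term is the one dictated by \eqref{bc}, the matrix $\DD_0$ is an average over $Y_*$, and $\nd u$ contains the porosity $m$ because $u_\eps$ is extended by zero.
\end{rem}

We use the forms
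\[
\mathfrak a_\eps(z,\varphi):=\int_{\Oe}(\DD^\eps\nabla z\cdot\nabla\varphi+z\varphi),\qquad\mathfrak a_0(w,\phi):=m\int_\oo(\DD_0\nabla w\cdot\nabla\phi+w\phi).
\]
Let $A_\eps\ge1$ be the self-adjoint operator of $\mathfrak a_\eps$ in $L^2(\Oe)$, and let $A_0:=1-L$ with the Neumann condition.

\begin{theorem}\label{th:macro}
System \eqref{macro} has a unique weak solution. The function $\Theta$ is bounded, and
\begin{align*}
u&\in H^1(0,T;L^2(\oo))\cap L^2(0,T;D(A_0))\cap C([0,T];H^1(\oo)),\\
\Theta&\in L^\infty(0,T;H^1(\rr^d;L^2(Y_*)))\cap L^2(0,T;H^1(\rr^d;\Hper)).
\end{align*}
\end{theorem}
\begin{proof}
The fixed point argument of Theorem \ref{th:micro} applies, with $x$ as a parameter in the second equation. Then $\dot u+A_0u\in L^2((0,T)\times\oo)$, and maximal $L^2$ regularity gives the first line. Since $\nd u$ is bounded and Lipschitz in $x$, the energy estimate for difference quotients of $\Theta$ in $x$ gives the second.
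\end{proof}

\section{Corrector estimates}

\subsection{Unfolding, smoothing and folding}\label{sec:ops}

The unfolding operator \cite{CDG} is $(\T\varphi)(x,y):=\varphi(\eps\lfloor x/\eps\rfloor+\eps y)$ for $x\in\Oh$ and $y\in Y_*\cup\Gamma$. It turns $\int_{\Oe}$ into $\int_{\Oh\times Y_*}$, it turns $\eps\int_{\Gamma_\eps}$ into $\int_{\Oh\times\Gamma}$, and $\nabla_y\T=\T\eps\nabla$. Poincar\'e's inequality on cells gives $\|\T\wt w-\wt w\|_{L^2(\Oh\times Y_*)}\le C\eps\|w\|_1$.

We call $\{\rho\le r\eps\}$ \emph{the layer} and the rest of $\oo$ \emph{the interior}. With $B_x:=B(x,r\eps)$, and with $F$ taken to be zero where it is not defined, put
\[
\M F(x):=\Big(\frac1{|B_x|}\int_{B_x}|F|^2\Big)^{1/2},\qquad[F]:=\sup_{s\ge\eps}s^{-1/2}\|F\|_{L^2(\{\rho<s\})}.
\]
Like $C$, the constant $r$ may grow from the left to the right side of an inequality. Pointwise estimates are asserted only within distance $r\eps$ of $\oo$. We fix $\eta\in C_c^\infty(\oo;[0,1])$ with $\eta=0$ for $\rho\le10d\eps$, $\eta=1$ on $\oo\cap\{\rho\ge20d\eps\}$, and $|\nabla\eta|\le C/\eps$.

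The following elementary facts are used throughout:
\begin{gather*}
\int|F||G|\le\int\M F\,\M G,\qquad\|\M F\|=\|F\|,\qquad[\M F]\le C[F],\\
[F]\le\eps^{-1/2}\|F\|,\qquad[\wt w]\le C[w],\qquad[\nabla\wt w]\le C([\nabla w]+[w]).
\end{gather*}
For $w$ in $H^1(\oo)$ or $H^1(\rr^d)$, possibly with values in a Hilbert space, integration along a transversal direction in each chart gives
\begin{equation}\label{trace}
[w]^2+\|w\|^2_{L^2(\partial\oo)}\le C\|w\|\,\|w\|_1 .
\end{equation}
Summation over the sets where $1+\rho/\eps$ is comparable to $2^k$ gives
\begin{equation}\label{dyadic}
\int(1+\rho/\eps)^{-2}|F||G|\le C\sum_{k\ge0}4^{-k}\,2^k\eps\,[F][G]\le C\eps[F][G].
\end{equation}
With the exponent $-1$ in place of $-2$, this sum would produce a logarithm.

Let $\zeta:=\zeta_0*1_{Y'}*1_{Y'}$, where $Y'=(-\frac12,\frac12)^d$ and $\zeta_0\ge0$ is an even mollifier supported in the unit ball. Let $S$ be the convolution with $\eps^{-d}\zeta(\cdot/\eps)$. It is symmetric and preserves affine functions, and $\sum_{\xi\in\mathbb Z^d}\zeta(\cdot-\xi)=1$. For $F\in L^1(Y_*)$, extended by zero to $Y$ and then periodically, and for smooth $\phi$ we have
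\begin{equation}\label{avg}
|S(F^\eps\phi)(x)-m\langle F\rangle\phi(x)|\le C\eps^k\sup_{B_x}|\nabla^k\phi|,\qquad k=1,2 .
\end{equation}
Indeed, $\widehat\zeta$ vanishes to second order on $2\pi\mathbb Z^d\setminus\{0\}$. So the left side is zero for affine $\phi$, and Taylor's formula gives \eqref{avg}.

We need three transfer operators. The first is the smooth folding $(\F\Phi)(x):=(S\Phi(\cdot,y))(x)|_{y=x/\eps}$ of a function $\Phi(x,y)$ that is periodic in $y$. It satisfies
\begin{equation}\label{fold}
\begin{gathered}
\M\F\Phi\le C\M\big(\|\Phi\|_{L^2(Y_*)}\big),\qquad\|\T\F\Phi-\Phi\|\le C\eps\|\nabla_x\Phi\|,\\
\eps\nabla\F\Phi=\F\nabla_y\Phi+\eps\F\nabla_x\Phi .
\end{gathered}
\end{equation}
The first bound is the Cauchy--Schwarz inequality, and the second is Poincar\'e's inequality in $x$ for fixed $y$.

The second operator adds correctors. For $w\in L^2(\oo)$ let $w^\sharp:=S\wt w$ and
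\[
Iw:=w^\sharp+\eps\chi_j^\eps\partial_jw^\sharp+\eps^2\chi_{jk}^\eps\partial_{jk}w^\sharp\quad\text{on }\Oe .
\]
Its gradient is
\begin{equation}\label{gradI}
\nabla Iw=(\ee_j+\nabla\chi_j)^\eps\partial_jw^\sharp+\eps(\nabla\chi_{jk}+\chi_j\ee_k)^\eps\partial_{jk}w^\sharp+\eps^2\chi_{jk}^\eps\nabla\partial_{jk}w^\sharp .
\end{equation}
Since $\eps^k|\nabla^kSF|\le C\M F$, we have
\begin{equation}\label{Ibd}
\|Iw\|\le C\|w\|,\qquad\|Iw-\wt w\|_{L^2(\Oe)}\le C\eps\|w\|_1,\qquad\M\nabla Iw\le C\M\nabla\wt w .
\end{equation}

The third is a variant of the scale-splitting operator of \cite{CDG}. For $\varphi\in H^1(\Oe)$ and $\xi\in\mathbb Z^d$, let $\varphi_\xi$ be the mean of $\varphi$ over a perforated cell of $\Oe$ nearest to $\eps(\xi+Y)$. Put
\[
P\varphi(x):=\sum_\xi\zeta(x/\eps-\xi)\varphi_\xi,\qquad\wt P\varphi:=\wt{P\varphi|_\oo}.
\]

\begin{lemma}\label{lem:P}
Both $\phi=P\varphi$ and $\phi=SP\varphi$ satisfy
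\[
|\phi|\le C\M\varphi,\qquad|\nabla\phi|\le C\M\nabla\varphi,\qquad\M(1_{\Oe}(\varphi-\phi))\le C\eps\M\nabla\varphi .
\]
Moreover,
\[
\|\T\varphi-P\varphi\|_{L^2(\Oh;H^1(Y_*))}+\|\varphi-\wt P\varphi\|_{L^2(\Oe)}\le C\eps\|\varphi\|_1,\qquad[\varphi]^2\le C\|\varphi\|\,\|\varphi\|_1 .
\]
\end{lemma}
The proof is given in Appendix \ref{app:A}.

\subsection{Auxiliary estimates}\label{sec:aux}

The first lemma replaces $H^2$ regularity. It is proved in Appendix \ref{app:B}.

\begin{lemma}\label{lem:reg}
Let $f\in L^2(\oo)$, $G\in H^1(\oo)^d$ and $w\in H^1(\oo)$ satisfy
\[
\int_\oo\DD_0\nabla w\cdot\nabla\phi=\int_\oo(f\phi+G\cdot\nabla\phi)\quad\text{for all }\phi\in H^1(\oo).
\]
Put $D:=\|w\|_1+\|f\|+\|G\|_1$ and $K:=((\|w\|_1+\|G\|_1)D)^{1/2}\le D$. Then $[\nabla\wt w]\le CK$. Furthermore, there are $H_0,H_1\ge0$ with $\|H_0\|+\|H_1\|\le CD$ and $[H_1]\le CK$ such that the functions $\R_k:=\eps H_0+(1+\rho/\eps)^{-k}H_1$, $k=0,1,2$, satisfy
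\[
\M\nabla\wt w\le C\R_0,\qquad\eps^k\sup_{B_x}|\nabla^{k+1}w^\sharp|\le C\R_k,\qquad\eps\sup_{B_x}|Lw^\sharp|+\M(\nabla w^\sharp-\nabla\wt w)\le C\R_2 .
\]
\end{lemma}

Note that $\R_0\le C\R_2$ in the layer. By \eqref{dyadic},
\begin{equation}\label{key}
\int\R_2\,\M F\le C\eps\big(D\|F\|+K[F]\big).
\end{equation}

\begin{lemma}[Consistency]\label{lem:cons}
Let $w,D,K$ be as in Lemma \ref{lem:reg} and let $\varphi\in H^1(\Oe)$. Then
\begin{align}
\Big|\int_{\Oe}Iw\,\varphi-m\int_\oo wP\varphi\Big|&\le C\eps\big(\|w\|\,\|\varphi\|_1+[w][\varphi]\big),\label{mass}\\
\Big|\int_{\Oe}\DD^\eps\nabla Iw\cdot\nabla\varphi-m\int_\oo\DD_0\nabla w\cdot\nabla P\varphi\Big|&\le C\eps\big(D\|\nabla\varphi\|+K[\nabla\varphi]\big),\label{stiff}\\
\|1_{\Oe}\nabla Iw-m1_\oo\MM\nabla w\|_{H^{-1}(\rr^d)}&\le C\eps D.\label{weak}
\end{align}
If $\phi\in H^1(\rr^d)$, and $p\in L^2(Y_*)^d$ satisfies $\langle p\cdot\nabla\Phi\rangle=0$ for all $\Phi\in\Hper$, then
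\begin{equation}\label{divfree}
\Big|\int_{\Oe}(S\phi)\,p^\eps\cdot\nabla\varphi-m\int_\oo\phi\,\langle p\rangle\cdot\nabla P\varphi\Big|\le C\sqrt\eps\,\|\phi\|_1\|\nabla\varphi\| .
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: Proof of \eqref{mass}.} Replacing $\varphi$ by $P\varphi$ in the first integral costs $C\eps\|w\|\|\varphi\|_1$. Moving $S$ and the derivatives to the other factor gives $\int_{\Oe}Iw\,P\varphi=\int\wt w\,\Psi$ with
\[
\Psi=S(1_{\Oe}P\varphi)-\eps\partial_jS(1_{\Oe}\chi_j^\eps P\varphi)+\eps^2\partial_{jk}S(1_{\Oe}\chi_{jk}^\eps P\varphi).
\]
At an interior point $x$ we write $P\varphi=P\varphi(x)+O(\eps\M\nabla\varphi(x))$ on the support of the kernel. Since $SF^\eps\equiv m\langle F\rangle$ is constant, this yields $\Psi=mP\varphi+O(\eps\M\nabla\varphi)$. In the layer, $|\Psi|+|P\varphi|\le C\M\varphi$, and \eqref{dyadic} applies.

\emph{Step 2: The oscillating part in \eqref{stiff}.} Split
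\begin{equation}\label{split}
\varphi=SP\varphi+\eta\psi+(1-\eta)\psi,\qquad\psi:=\varphi-SP\varphi\ \text{ on }\Oe .
\end{equation}
By Lemma \ref{lem:P}, $\M\psi\le C\eps\M\nabla\varphi$, and the gradient $F$ of each of the three parts satisfies $\M F\le C\M\nabla\varphi$. By \eqref{key} it suffices to bound all errors by $C\int\R_2\M\nabla\varphi$. The part $(1-\eta)\psi$ is supported in the layer, so its contribution obeys this bound. So does the contribution of the last term of \eqref{gradI}.

Next we test the two equations \eqref{cell} with the periodizations of $\eta\psi\,\partial_jw^\sharp$ and $\eta\psi\,\partial_{jk}w^\sharp$, respectively, and add. This gives
\[
\int_{\Oe}(q_j^\eps\partial_jw^\sharp+\eps q_{jk}^\eps\partial_{jk}w^\sharp)\cdot\nabla(\eta\psi)=-\int_{\Oe}(Lw^\sharp+\eps q_{jk}^\eps\cdot\nabla\partial_{jk}w^\sharp)\,\eta\psi .
\]
By Lemma \ref{lem:reg} the right side is at most $C\int\eps^{-1}\R_2\M\psi\le C\int\R_2\M\nabla\varphi$.

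\emph{Step 3: The smooth part in \eqref{stiff}.} The part $SP\varphi$ contributes $\int S(1_{\Oe}\DD^\eps\nabla Iw)\cdot\nabla P\varphi$. We apply \eqref{avg} with $k=2$ to the first term of \eqref{gradI} and with $k=1$ to the second. In the layer we use $\R_0\le C\R_2$ instead. The result is
\begin{equation}\label{smoothflux}
S(1_{\Oe}\DD^\eps\nabla Iw)=m\eta\big(\DD_0\nabla w^\sharp+\eps c_{ijk}\ee_i\,\partial_{jk}w^\sharp\big)+O(\R_2).
\end{equation}
Since $\M(\eta\nabla w^\sharp-1_\oo\nabla w)\le C\R_2$, the first term yields $m\int_\oo\DD_0\nabla w\cdot\nabla P\varphi$ up to an admissible error. For the second term, \eqref{skew} gives $\int c_{ijk}\partial_j(\eta\partial_kw^\sharp)\,\partial_iP\varphi=0$. Hence
\[
\eps\int\eta\,c_{ijk}\partial_{jk}w^\sharp\,\partial_iP\varphi=-\int c_{ijk}(\eps\partial_j\eta)\,\partial_kw^\sharp\,\partial_iP\varphi .
\]
This is an integral over the layer, so it is admissible too.

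\emph{Step 4: Proof of \eqref{weak}.} Let $Q\in H^1(\rr^d)^d$. Replacing $Q$ by $SQ$ in $\int_{\Oe}\nabla Iw\cdot Q$ costs $C\eps\|w\|_1\|Q\|_1$. As in \eqref{smoothflux}, there are constant vectors $c'_{jk}$ with
\[
S(1_{\Oe}\nabla Iw)=m\eta(\MM\nabla w^\sharp+\eps c'_{jk}\partial_{jk}w^\sharp)+O(\R_2).
\]
An integration by parts bounds $\eps|\int\eta\,\partial_{jk}w^\sharp Q|$ by $C\eps\|w\|_1\|\nabla Q\|+C\int\R_2|Q|$. Now use \eqref{key} and $[Q]\le C\|Q\|_1$.

\emph{Step 5: Proof of \eqref{divfree}.} We use \eqref{split} again. By \eqref{trace}, all integrals over the layer are at most $C\sqrt\eps\|\phi\|_1\|\nabla\varphi\|$. The part $\eta\psi$ contributes $-\int\eta\psi\,p^\eps\cdot\nabla S\phi$, which is at most $C\eps\|\phi\|_1\|\nabla\varphi\|$ in modulus. For the part $SP\varphi$, \eqref{avg} gives $S(p^\eps S\phi)=m\langle p\rangle S\phi+O(\eps\M\nabla\phi)$ in the interior, and $\|S\phi-\phi\|\le C\eps\|\phi\|_1$.
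\end{proof}

The layer bound of Lemma \ref{lem:reg} carries over to the microscopic problem.

\begin{prop}\label{prop:layer}
Let $f\in L^2(\Oe)$, $G\in H^1(\rr^d)^d$, and let $\mathfrak a_\eps(z,\varphi)=\int_{\Oe}(f\varphi+G\cdot\nabla\varphi)$ for all $\varphi\in H^1(\Oe)$. Then
\[
[\nabla z]^2\le C(\|z\|_1+\|G\|_1)(\|z\|_1+\|f\|+\|G\|_1).
\]
\end{prop}
\begin{proof}
Put $D_z:=\|z\|_1+\|f\|+\|G\|_1$ and $K_z^2:=(\|z\|_1+\|G\|_1)D_z$. If $\eps D_z\ge\|z\|_1+\|G\|_1$, then $[\nabla z]^2\le\eps^{-1}\|z\|_1^2\le K_z^2$. So we may assume the opposite, which means $\eps D_z\le\sqrt\eps K_z$.

Choose $\psi_k\in\Hper$ such that $p_k:=\ee_k-\DD\nabla\psi_k$ is orthogonal to all periodic gradients. Then $z_G:=\eps\psi_k^\eps SG_k$ satisfies $[\nabla z_G]\le C\|G\|_1$. Let $w\in H^1(\oo)$ solve
\[
\mathfrak a_0(w,\phi)=\int_{\Oe}f\wt\phi+m\int_\oo G_k\langle p_k\rangle\cdot\nabla\phi\quad\text{for all }\phi\in H^1(\oo).
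\]
The first integral is at most $C\|f\|\|\phi\|$. By the equation for $z$ it is also at most $C(\|z\|_1+\|G\|)\|\phi\|_1$. Hence $\|w\|_1\le C(\|z\|_1+\|G\|)$, and Lemma \ref{lem:reg} applies to $w$ with $D\le CD_z$ and $K\le CK_z$.

We have $\|G-\DD^\eps\nabla z_G-p_k^\eps SG_k\|_{L^2(\Oe)}+\|z_G\|\le C\eps\|G\|_1$. So \eqref{divfree} and Lemma \ref{lem:P} give
\[
|\mathfrak a_\eps(z-z_G,\varphi)-\mathfrak a_0(w,P\varphi)|\le C(\eps\|f\|+\sqrt\eps\|G\|_1)\|\varphi\|_1 .
\]
By \eqref{mass} and \eqref{stiff},
\[
|\mathfrak a_\eps(Iw,\varphi)-\mathfrak a_0(w,P\varphi)|\le C(\eps D+\sqrt\eps K)\|\varphi\|_1 .
\]
Therefore $\|z-z_G-Iw\|_1\le C\sqrt\eps K_z$. We conclude that
\[
[\nabla z]\le[\nabla z_G]+[\nabla Iw]+\eps^{-1/2}\|z-z_G-Iw\|_1\le CK_z .\qedhere
\]
\end{proof}

\begin{theorem}[Linear parabolic estimate]\label{th:lin}
Let $u\in H^1(\rr;L^2(\oo))\cap L^2(\rr;D(A_0))$ and $f:=\dot u+A_0u$. Let $\bar u\in L^2(\rr;H^1(\Oe))$ solve
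\begin{equation}\label{ubar}
\int_{\Oe}\dot{\bar u}\,\varphi+\mathfrak a_\eps(\bar u,\varphi)=m\int_\oo fP\varphi\quad\text{for all }\varphi\in H^1(\Oe).
\end{equation}
Then, with $U=\chi_j\partial_ju$,
\begin{align*}
&\sup_t\|\bar u-\wt u\|_{L^2(\Oe)}+\|(\rho+\sqrt\eps)(\T\nabla\bar u-\nabla u-\nabla_yU)\|_{L^2(\rr\times\oo\times Y_*)}\\
&\quad+\|1_{\Oe}\nabla\bar u-m1_\oo\MM\nabla u\|_{L^2(\rr;H^{-1}(\rr^d))}\le C\eps\|f\|_{L^2(\rr\times\oo)}.
\end{align*}
\end{theorem}

\begin{proof}
Put $e:=\bar u-Iu$. We take the Fourier transform in time, with dual variable $\lambda$, and write $\ell:=(1+|\lambda|)^{1/2}$ and $F:=\|\hat f(\lambda)\|$. All forms are extended bilinearly to complex functions.

\emph{Step 1: The residual.} The spectral theorem gives $\ell^2\|\hat u\|+\ell\|\hat u\|_1+\|A_0\hat u\|\le CF$. Thus $w=\hat u$ satisfies $D\le CF$, $K\le C\ell^{-1/2}F$ and $[w]\le C\ell^{-3/2}F$. Since $m\int_\oo\hat fP\varphi=i\lambda m\int_\oo\hat uP\varphi+\mathfrak a_0(\hat u,P\varphi)$, estimates \eqref{mass} and \eqref{stiff} yield
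\begin{equation}\label{res}
\Big|i\lambda\int_{\Oe}\hat e\varphi+\mathfrak a_\eps(\hat e,\varphi)\Big|\le C\eps F\,N_\lambda(\varphi),\qquad N_\lambda(\varphi):=\|\varphi\|_1+\ell^{-1/2}[\nabla\varphi]+\ell^{1/2}[\varphi].
\end{equation}

\emph{Step 2: The estimate uniform in time.} Let $\phi\in L^2(\Oe)$ and $z:=(i\lambda+A_\eps)^{-1}\phi$. Then \eqref{res} gives $|\int\hat e\phi|\le C\eps FN_\lambda(z)$. Decompose $\phi=\sum_{k\ge0}\phi_k$ and $z=\sum_{k\ge0} z_k$ according to the spectral intervals $[4^k,4^{k+1})$ of $A_\eps$. We have $\|z_k\|\le C(\ell^2+4^k)^{-1}\|\phi_k\|$. Proposition \ref{prop:layer}, with right side $A_\eps z_k$ and $G=0$, and Lemma \ref{lem:P} give
\[
\|z_k\|_1\le C2^k\|z_k\|,\qquad[\nabla z_k]\le C2^{3k/2}\|z_k\|,\qquad[z_k]\le C2^{k/2}\|z_k\| .
\]
With $s_k:=2^k/\ell$ and $\gamma_k:=\min\{s_k,1/s_k\}^{1/2}$ it follows that
\[
N_\lambda(z_k)\le\frac C\ell\,\frac{s_k+s_k^{3/2}+s_k^{1/2}}{1+s_k^2}\,\|\phi_k\|\le\frac C\ell\,\gamma_k\|\phi_k\| .
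\]
Since $\sum_k\gamma_k\le C$, the Cauchy--Schwarz inequality gives $N_\lambda(z)^2\le C\ell^{-2}\sum_k\gamma_k\|\phi_k\|^2$. In particular,
\begin{equation}\label{resolv}
\|\hat e\|\le C\eps\ell^{-1}F .
\end{equation}
Moreover, $\int_\rr\ell^{-2}\gamma_k\,d\lambda=4\int_1^\infty\gamma_k\,d\ell/\ell\le C$ uniformly in $k$. This proves the square function estimate $\int_\rr N_\lambda(z)^2d\lambda\le C\|\phi\|^2$. Hence $\lambda\mapsto\int\hat e\phi$ has $L^1$ norm at most $C\eps\|f\|_{L^2(\rr\times\oo)}\|\phi\|$. Fourier inversion gives $\sup_t\|e\|\le C\eps\|f\|_{L^2(\rr\times\oo)}$. Together with \eqref{Ibd} and $\sup_t\|u\|_1\le C\|f\|_{L^2(\rr\times\oo)}$, this bounds the first term.

\emph{Step 3: The gradient.} We have $N_\lambda(\varphi)\le C\eps^{-1/2}(\|\varphi\|_1+\ell\|\varphi\|)$. So testing \eqref{res} with the conjugate of $\hat e$ gives $\|\hat e\|_1\le C\sqrt\eps F$. Next we test with the conjugate of $\rho^2\hat e$ and take the real part. Since $[\rho\phi]\le C\|\phi\|$ for every $\phi\in L^2(\Oe)$, we get
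\[
\|\rho\nabla\hat e\|^2\le C\|\rho\nabla\hat e\|\,\|\hat e\|+C\eps F\big(\|\rho\nabla\hat e\|+\ell^{1/2}\|\hat e\|\big).
\]
With \eqref{resolv} we obtain $\|(\rho+\sqrt\eps)\nabla\hat e\|\le C\eps F$. The weight $\rho+\sqrt\eps$ varies by a bounded factor on each $B_x$, so this bound survives unfolding. Finally, \eqref{gradI} and Lemma \ref{lem:reg} give, for $x\in\oo$,
\[
\|\T\nabla I\hat u-(\ee_j+\nabla\chi_j)\partial_j\hat u\|_{L^2(Y_*)}\le C\big(\R_1+|\nabla\hat u^\sharp-\nabla\hat u|\big).
\]
Here $\M(\nabla\hat u^\sharp-\nabla\wt{\hat u})\le C\R_1$, and $\|(\rho+\sqrt\eps)\R_1\|_{L^2(\Oh)}\le C\eps D$ by \eqref{dyadic}. Plancherel's theorem now bounds the second term.

\emph{Step 4: The gradient in $H^{-1}$.} Given $G\in H^1(\rr^d)^d$, let $z$ solve $i\lambda\int z\varphi+\mathfrak a_\eps(z,\varphi)=\int_{\Oe}G\cdot\nabla\varphi$ for all $\varphi$. Then $\|z\|_1+\ell\|z\|\le C\|G\|$. Proposition \ref{prop:layer} with $f=-i\lambda z$ gives $[\nabla z]\le C\ell^{1/2}\|G\|_1$, so that $N_\lambda(z)\le C\|G\|_1$. By \eqref{res}, $|\int_{\Oe}G\cdot\nabla\hat e|\le C\eps F\|G\|_1$. Together with \eqref{weak} and Plancherel's theorem, this bounds the third term.
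\end{proof}

\subsection{The main theorem and its proof}\label{sec:main}

We measure the mismatch of the data by
\begin{align*}
\Delta_\eps:={}&\|\T u^0_\eps-\wt u^0\|_{L^2(\Oh\times Y_*)}+\|\T\theta^0_\eps-\wt\Theta^0\|_{L^2(\Oh\times Y_*)}\\
&+\|\T v_\eps-\wt\VV\|_{L^2((0,T)\times\Oh\times\Gamma)}+|\tau_\eps-\tau_0|+|\mu_\eps-\mu_0| .
\end{align*}
Natural choices with $\Delta_\eps\le C\eps$ are listed in Section \ref{sec:disc}.

\begin{theorem}\label{th:main}
Under Assumptions \ref{as:geo} and \ref{as:data}, the solutions of \eqref{micro}--\eqref{bc} and \eqref{macro} satisfy, for all $0<\eps\le1$,
\begin{align}\label{est1}
&\|\T u_\eps-u\|_{\infty,2}+\|(\rho+\sqrt\eps)(\T\nabla u_\eps-\nabla u-\nabla_yU)\|_{2,2}\nonumber\\
&\quad+\|\varpi(\T\theta_\eps-\Theta)\|_{\infty,2}+\|\varpi(\T(\eps\nabla\theta_\eps)-\nabla_y\Theta)\|_{2,2}\le C(\eps+\Delta_\eps)
\end{align}
and
\begin{align}\label{est2}
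&\|\T\nabla u_\eps-\nabla u-\nabla_yU\|_{2,2}+\|\T\theta_\eps-\Theta\|_{\infty,2}\nonumber\\
&\quad+\|\T(\eps\nabla\theta_\eps)-\nabla_y\Theta\|_{2,2}\le C(\sqrt\eps+\Delta_\eps).
\end{align}
\end{theorem}

\begin{proof}
Put $\bar\eps:=\eps+\Delta_\eps$ and
\[
X(t):=\|\T u_\eps-\wt u\|_{L^2(\Oh\times Y_*)},\qquad Z(t):=\|\varpi(\T\theta_\eps-\Theta)\|_{L^2(\Oh\times Y_*)}.
\]
By $\Lambda(t)\ge1$ we denote functions, possibly depending on $\eps$, with $\int_0^T\Lambda^2dt\le C$. The weight satisfies
\[
\eps|\nabla\varpi|\le\varpi,\qquad\varpi\le C\sqrt\eps\ \text{ in the layer},\qquad\int_{\Oh}\varpi^{-2}\le C+\frac1\eps\int_{\Oh}e^{-2\rho/\eps}\le C .
\]
In particular, $\varpi$ varies by a bounded factor on each cell, and $\|\T\theta_\eps-\Theta\|_{L^1(\Oh\times Y_*)}\le CZ$.

The drifts $F_\eps:=\mu_\eps\nd u_\eps$, $F_0:=\mu_0\nd u$, $G_\eps:=\tau_\eps\nd\theta_\eps$ and $G_0:=\tau_0\nd\Theta$ are bounded in $W^{1,\infty}(\rr^d)$, uniformly in $t$ and $\eps$. To compare them we unfold the convolution integrals. The kernel $\nabla J_\delta$ is Lipschitz, and by \eqref{trace} the $L^1$ norms of $\wt u$ and $\Theta$ over the layer are $O(\eps)$. Hence
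\begin{equation}\label{drift}
\|F_\eps-F_0\|_{L^\infty}\le C(X+\bar\eps),\qquad\|G_\eps-G_0\|_{L^\infty}\le C(Z+\bar\eps).
\end{equation}

\medskip\noindent\textbf{Part A: The temperature.}

\emph{Step 1: An approximate solution.} Let $\vartheta:=\F\Theta$. For $\varphi\in H^1(\Oe)$ put $\phi:=\eta\varphi$ and
\[
\Psi(x,y):=\sum_\xi\zeta(\xi+y-x/\eps)\,\phi(\eps\xi+\eps y).
\]
Then $\Psi\in H^1(\rr^d;\Hper)$, and $\Psi=\F^*\phi$ in the sense that $\int_{\rr^d\times Y_*}\Phi\Psi=\int_{\Oe}\phi\,\F\Phi$ for all $\Phi$. The same identity holds with $\Gamma$ and $\eps\int_{\Gamma_\eps}$. Moreover, $\nabla_y\Psi=\F^*(\eps\nabla\phi)-\eps\nabla_x\Psi$. Testing the $\Theta$-equation with $\Psi$ and integrating by parts in $x$, we obtain
\begin{align*}
&\frac d{dt}\int_{\Oe}\eta\vartheta\varphi+\int_{\Oe}\big(\KK^\eps\eps\nabla(\eta\vartheta)\cdot\eps\nabla\varphi-F_0\cdot\eps\nabla(\eta\vartheta)\,\varphi\big)+\eps g\int_{\Gamma_\eps}\eta\vartheta\varphi\\
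&\qquad=\int_{\Oe}(\mathfrak r_0\varphi+\mathfrak r_1\cdot\eps\nabla\varphi),
\end{align*}
where
\begin{align*}
\mathfrak r_0&=\eta\F(F_0\cdot\nabla_y\Theta)-F_0\cdot\eps\nabla(\eta\vartheta)-\eps\eta\F\DIV_x(\KK\nabla_y\Theta)-\eps\nabla\eta\cdot\KK^\eps\F\nabla_y\Theta,\\
\mathfrak r_1&=\KK^\eps\big(\eps\nabla(\eta\vartheta)-\eta\F\nabla_y\Theta\big).
\end{align*}
The terms containing $\eps\nabla\eta$ are supported in the layer. By \eqref{fold}, \eqref{trace} and Theorem \ref{th:macro} their norm is at most $\sqrt\eps\Lambda$. The remaining terms add up to a function of norm at most $\eps\Lambda$, by \eqref{fold} and the Lipschitz continuity of $F_0$. Treating $1-\eta$ in the same way, we arrive at
\begin{equation}\label{thres}
\begin{aligned}
\|\varpi\mathfrak r_0\|+\|\varpi\mathfrak r_1\|+\|\varpi(\T(\eps\nabla(\eta\vartheta))-\nabla_y\Theta)\|&\le\eps\Lambda,\\
\sup_t\|\varpi(\T(\eta\vartheta)-\Theta)\|&\le C\eps .
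\end{aligned}
\end{equation}
Without the weight, \eqref{thres} holds with $\sqrt\eps$ on the right.

\emph{Step 2: The weighted energy estimate.} Let $E:=\theta_\eps-\eta\vartheta$. We subtract the two equations and test with $\varpi^2E$. The surface term is non-negative. The drift terms are $F_\eps\cdot\eps\nabla E+(F_\eps-F_0)\cdot\eps\nabla(\eta\vartheta)$, and $\|\eps\nabla(\eta\vartheta)\|\le\Lambda$. Using $\eps|\nabla\varpi|\le\varpi$, \eqref{drift}, \eqref{thres} and Young's inequality, we find
\begin{equation}\label{gronA}
\frac d{dt}\|\varpi E\|^2+c\|\varpi\eps\nabla E\|^2\le\Lambda^2\big(\|\varpi E\|^2+X^2+\bar\eps^2\big).
\end{equation}
By \eqref{thres}, $\|\varpi E(0)\|\le C\bar\eps$ and $Z\le C(\|\varpi E\|+\eps)$.

\medskip\noindent\textbf{Part B: The concentration.}

\emph{Step 1: Comparison function.} Extend $u$ to all $t\in\rr$ by reflection and cut-off. By Theorem \ref{th:macro} we may apply Theorem \ref{th:lin}, with $\|f\|_{L^2(\rr\times\oo)}\le C$. Put $W:=u_\eps-\bar u$. Then
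\[
\|W(0)\|\le C\bar\eps,\qquad X\le\|W\|+C\eps,\qquad\|\nabla\bar u\|\le\Lambda .
\]
Subtracting \eqref{ubar} from the $u_\eps$-equation gives $\langle\dot W,\varphi\rangle+\mathfrak a_\eps(W,\varphi)=\Delta_{\rm react}+\Delta_{\rm cross}$ on $(0,T)$, where
\begin{align*}
\Delta_{\rm react}={}&\int_{\Oh\times Y_*}(\T u_\eps+R(\T u_\eps))\T\varphi-\int_{\oo\times Y_*}(u+R(u))P\varphi\\
&-\int_{\Oh\times\Gamma}(a\T u_\eps+b\T v_\eps)\T\varphi+\int_{\oo\times\Gamma}(au+b\VV)P\varphi,\\
\Delta_{\rm cross}={}&\int_{\Oe}G_\eps\cdot\nabla u_\eps\,\varphi-m\int_\oo G_0\cdot\MM\nabla u\,P\varphi .
\end{align*}

\emph{Step 2: The reaction terms.} The trace inequality on $Y_*$ gives
\[
\|\T u_\eps-\wt u\|_{L^2(\Oh\times\Gamma)}\le C(X+\eps\|\nabla u_\eps\|).
\]
Hence replacing $\T u_\eps$ by $\wt u$ and $\T v_\eps$ by $\wt\VV$ costs $\Lambda(X+\bar\eps)\|\varphi\|_1$. By Lemma \ref{lem:P}, replacing $\T\varphi$ by $P\varphi$ costs $\eps\Lambda\|\varphi\|_1$. What remains are integrals over $x\in\Oh\setminus\oo$. By \eqref{dyadic}, \eqref{trace} and Lemma \ref{lem:P} they are at most $\eps\Lambda\|\varphi\|_1$. Thus
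\[
|\Delta_{\rm react}|\le\Lambda(X+\bar\eps)\|\varphi\|_1 .
\]

\emph{Step 3: The cross term.} We write
\begin{align*}
\Delta_{\rm cross}={}&\int_{\Oe}(G_\eps-G_0)\cdot\nabla u_\eps\,\varphi+\int_{\Oe}G_0\cdot\nabla W\,\varphi+\int_{\Oe}G_0\cdot\nabla\bar u\,(\varphi-\wt P\varphi)\\
&+\int_{\rr^d}(1_{\Oe}\nabla\bar u-m1_\oo\MM\nabla u)\cdot G_0\wt P\varphi .
\end{align*}
Since $\|G_0\wt P\varphi\|_1\le C\|\varphi\|_1$, estimate \eqref{drift}, Lemma \ref{lem:P} and Theorem \ref{th:lin} give
\[
|\Delta_{\rm cross}|\le\Lambda(Z+\bar\eps)\|\varphi\|_1+C\|\nabla W\|\,\|\varphi\| .
\]
With $\varphi=W$ and Young's inequality we obtain
\begin{equation}\label{gronB}
\frac d{dt}\|W\|^2+c\|W\|_1^2\le\Lambda^2\big(\|W\|^2+Z^2+\bar\eps^2\big).
\end{equation}

\medskip\noindent\textbf{Final step.} Adding \eqref{gronA} and \eqref{gronB} and applying Gr\"onwall's lemma gives
\[
\sup_t\big(\|W\|^2+\|\varpi E\|^2\big)+\int_0^T\big(\|W\|_1^2+\|\varpi\eps\nabla E\|^2\big)dt\le C\bar\eps^2 .
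\]
Together with Theorem \ref{th:lin} and \eqref{thres}, this proves \eqref{est1}. It also bounds the first term of \eqref{est2}, because $\rho+\sqrt\eps\ge\sqrt\eps$ in Theorem \ref{th:lin}. Now that $X\le C\bar\eps$ is known, Step 2 of Part A without the weight bounds the other two terms.
\end{proof}

\subsection{Optimality}\label{sec:opt}

\begin{theorem}\label{th:opt}
Let $\oo=(0,1)^d$ and $1/\eps\in\mathbb N$, and let $Y_*$ be the unit cube with a concentric ball of radius less than $\frac12$ removed. Let $R=0$, $a=b=g=0$, $\alpha=\beta=1$, $\tau_0=0$ and $\mu_0=\mu$. For each term in \eqref{est1} and \eqref{est2} there are smooth coefficients and smooth non-negative data with $\Delta_\eps\le C\eps$ such that, for small $\eps$, this term is at least $c\eps$ and $c\sqrt\eps$, respectively.
\end{theorem}
\begin{proof}
Since the weights are at least $\sqrt\eps$, it suffices to treat \eqref{est2} and the first term of \eqref{est1}. Let $\Sigma_\eps:=\{x\in\oo:x_1<\eps\}$, a set of volume $\eps$. Below, $B$ is a small ball centred in the relative interior of the face $\{y_1=0\}$, and $B^+:=B\cap\{y_1>0\}\subset Y_*$.

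\emph{The temperature.} Take $u_\eps=u=0$, $\KK=\mathrm{Id}$, $\Theta^0=1+\sin2\pi y_1$ and $\theta^0_\eps=\Theta^0(\cdot/\eps)$. Then $\Theta$ does not depend on $x\in\oo$, and $\partial_{y_1}\Theta\ne0$ near the centre of $B$ for small $t$. So there is $\Psi\in C_c^\infty((0,T)\times B)$, even in $y_1$ and of mean zero on $B^+$ for each $t$, with
\[
c_1:=\int_0^T\!\!\int_{\{y_1=0\}}\Psi\,\partial_{y_1}\Theta\ne0 .
\]
For $x\in\Sigma_\eps$, the function $V:=\T\theta_\eps(\cdot,x,\cdot)-\Theta$ solves the heat equation in $B^+$ with $\partial_{y_1}V=-\partial_{y_1}\Theta$ on $\{y_1=0\}$. Hence
\[
\Big|\int_0^T\!\!\int_{B^+}V(\dot\Psi+\Delta_y\Psi)\Big|=|c_1| .
\]
The factor $\dot\Psi+\Delta_y\Psi$ has mean zero on $B^+$. By Poincar\'e's inequality, both $V$ and $\nabla_yV$ therefore have norm at least $c$ in $L^2((0,T)\times B^+)$. Integration over $\Sigma_\eps$ gives the two lower bounds $c\sqrt\eps$.

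\emph{The concentration.} Take $\theta_\eps=\Theta=0$. Let $n:=\ee_2+\nabla\chi_2$ be computed for the identity matrix. By symmetry, $\langle n\rangle=c_0\ee_2$ with $c_0>0$, and $n_1=0$ on $\{y_1=0\}$. Since $y_2+\chi_2$ is not constant on this face, we can choose $B$ with $n\ne0$ on $\overline B$. Let $\kappa\in C_c^\infty(B)^d$ be small and divergence free, with $\kappa_1\not\equiv0$ on the face. Extend it periodically and put
\[
\DD:=\mathrm{Id}+\frac{\kappa\otimes n+n\otimes\kappa}{|n|^2}-\frac{(\kappa\cdot n)\,n\otimes n}{|n|^4}.
\]
Then $\DD n=n+\kappa$ and $\langle\kappa\rangle=0$. So $\chi_2$ is unchanged, $q_2=n+\kappa$ and $\DD_0\ee_2=c_0\ee_2$. Consequently $u=1+e^{-c_0\pi^2t}\cos\pi x_2$ solves \eqref{macro}. We take $u_\eps^0=u(0)$, so that $0\le u_\eps\le2$.

The function $\T u_\eps$ is constant in $x$ on each cell. Therefore $\|\T u_\eps(t)-u(t)\|\ge c\eps$ for every $t\in[0,T]$.

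Choose $\Psi\in C_c^\infty(B)$ with $c_2:=\int_{B^+}q_2\cdot\nabla\Psi=-\int_{\{y_1=0\}}\kappa_1\Psi\ne0$, and choose $0\le\phi\in C_c^\infty(0,T)$ with $\phi\not\equiv0$. For $x\in\Sigma_\eps$, the equation for $u_\eps$ gives
\[
\int_0^T\!\!\int_{B^+}\phi\,\DD\,\T\nabla u_\eps\cdot\nabla\Psi=\eps\int_0^T\!\!\int_{B^+}\dot\phi\,\Psi\,\T u_\eps=O(\eps).
\]
With $\nabla u+\nabla_yU$ in place of $\T\nabla u_\eps$, the left side equals $c_2\int_0^T\phi\,\partial_2u\,dt$. This is bounded away from zero for $\frac14<x_2<\frac34$. Integration over that part of $\Sigma_\eps$ gives the lower bound $c\sqrt\eps$ for the gradient.
\end{proof}

The restriction $\beta\ge1$ is necessary as well.

\begin{prop}\label{prop:beta}
Let $0\le\beta<1$ and $\mu>0$. Suppose that, along a sequence $\eps\to0$, we have $\|\T u_\eps-u\|_{\infty,2}+\|\T\theta_\eps-\Theta\|_{\infty,2}\to0$ for some functions $u,\Theta$, and that $\|\T(\eps\nabla\theta_\eps)\|_{2,2}$ stays bounded. Then $\nd u(0)\cdot\nabla_y\Theta(0)=0$ in the sense of distributions on $\oo\times Y_*$.
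\end{prop}
\begin{proof}
Test the unfolded $\theta_\eps$-equation with $\Psi\in C_c^\infty((0,T)\times\oo\times Y_*)$ and divide by $\mu_\eps\to\infty$. Only the drift term survives. Since $\T\nd u_\eps\to\nd u$ uniformly and $\nabla_y\T\theta_\eps\rightharpoonup\nabla_y\Theta$, we get $\int\Theta\,\nd u\cdot\nabla_y\Psi=0$. As uniform limits, $u$ and $\Theta$ are continuous in time with values in $L^2$. So the identity holds at $t=0$ too.
\end{proof}

Thus, for $\beta<1$ and data with $\nd u^0\cdot\nabla_y\Theta^0\not\equiv0$, the four errors cannot all tend to zero, whatever limit system one proposes.

\section{Discussion}\label{sec:disc}

\textbf{Which limit belongs to which $\alpha$ and $\beta$?} This question is raised in \cite[Section 4]{MR}. Take $\tau_0=\tau$ if $\alpha=0$ and $\tau_0=0$ otherwise. Take $\mu_0=\mu$ if $\beta=1$ and $\mu_0=0$ otherwise. Theorem \ref{th:main} then gives convergence to \eqref{macro}, with the additional errors $\eps^\alpha$ for $\alpha>0$ and $\eps^{\beta-1}$ for $\beta>1$. These errors disappear if one takes $(\tau_0,\mu_0)=(\tau_\eps,\mu_\eps)$ instead. In particular, the range $0<\alpha<1$, which was set aside in \cite{MR}, causes no difficulty. For $\alpha=0$ the cross term contains the matrix $\MM$, as in the model with conductivity of order one \cite{KAM,KM}. In general $\MM$ differs from the identity that was expected in \cite{MR}; for instance, $\MM=\DD_0$ if $\DD=\mathrm{Id}$.

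\medskip\noindent
\textbf{Admissible data.} For $u_\eps^0=\wt u^0|_{\Oe}$, $\theta_\eps^0=\F\wt\Theta^0$ and $v_\eps=\F\wt\VV$, the first three terms of $\Delta_\eps$ are $O(\eps)$. The same holds for $\theta_\eps^0=\wt\Theta^0(x,x/\eps)$ and $v_\eps=\wt\VV(t,x,x/\eps)$ if these data are uniformly Lipschitz in $x$. If only $\Delta_\eps\le C\sqrt\eps$ is known, as in \cite{MR}, Theorem \ref{th:main} gives the estimate of \cite{MR} on every Lipschitz domain.

\medskip\noindent
\textbf{The classical Neumann problem.} The linear estimates of Section \ref{sec:aux} use only three properties of $\Oe$: it is periodic in the interior, it lies within distance $r\eps$ of $\oo$, and it satisfies \eqref{poinc}. For small $\eps$ these also hold when $Y_*=(0,1)^d$ and $\Oe=\oo$, with $\varphi_\xi$ the mean over a nearest cell contained in $\oo$. In this case $|\int_\oo f(\varphi-P\varphi)|\le C\eps\|f\|\|\varphi\|_1$. So \eqref{resolv} at $\lambda=0$, together with \eqref{Ibd}, gives
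\[
\|A_\eps^{-1}-A_0^{-1}\|_{L^2(\oo)\to L^2(\oo)}\le C\eps
\]
on every bounded Lipschitz domain. For scalar Neumann problems with symmetric bounded measurable coefficients, this removes the logarithm present in \cite{KLS,Xu}.

\medskip\noindent
\textbf{What is not covered.} The constants depend on $\delta$, and we make no claim about the system with unmollified gradients. The symmetry of $\DD$ is used in \eqref{skew} and in the spectral decomposition. For $\beta<1$ we do not determine the weak limit of the temperature.

\appendix
\section{Proof of Lemma \ref{lem:P}}\label{app:A}

Since $\oo$ is a Lipschitz domain, two points of $\oo$ at distance at most $r\eps$ can be joined in $\oo$ by a polygon of length at most $C\eps$. After a small perturbation, the polygon crosses the grid transversally and only through the relative interiors of faces. Hence any two cells of $\Oh$ at distance at most $r\eps$ are connected by a chain of at most $C$ cells of $\Oh$ in which consecutive cells share a face.

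On such a face the two traces of $\varphi$ agree on a set of measure at least $c\eps^{d-1}$. By the trace and Poincar\'e inequalities on $Y_*$, the means of $\varphi$ over consecutive perforated cells differ by at most $C\eps\M\nabla\varphi$. So for every $x$ within distance $r\eps$ of $\oo$ there is a number $c_x$ with
\begin{equation}\label{poinc}
\M(1_{\Oe}(\varphi-c_x))(x)+\max_{\eps\xi\in B_x}|\varphi_\xi-c_x|\le C\eps\M\nabla\varphi(x).
\end{equation}
As $\sum_\xi\zeta(\cdot-\xi)=1$, this gives the pointwise estimates and the bound for $\T\varphi-P\varphi$. In particular, $\|\wt P\varphi\|\le C\|\varphi\|$ and $\|\wt P\varphi\|_1\le C\|\varphi\|_1$.

The function $P\varphi-\wt P\varphi$ vanishes on $\oo$, which fills a fixed fraction of every ball $B(x,2\sqrt d\,\eps)$ with $x\in\Oe$. Poincar\'e's inequality on these balls bounds its $L^2(\Oe)$ norm by $C\eps\|\varphi\|_1$. This proves the estimate for $\varphi-\wt P\varphi$. Finally, by \eqref{trace},
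\[
[\varphi]^2\le2[\wt P\varphi]^2+2\eps^{-1}\|\varphi-\wt P\varphi\|_{L^2(\Oe)}^2\le C\|\varphi\|\,\|\varphi\|_1 .\tag*{$\square$}
\]

\section{Proof of Lemma \ref{lem:reg}}\label{app:B}

We use the theorem of Jerison and Kenig \cite{JK}; see also \cite{Ver}, and \cite{Mit} for disconnected boundaries. It states that if $h\in H^1(\oo)$ is harmonic in a bounded Lipschitz domain and has Neumann datum $\gamma\in L^2(\partial\oo)$, then the nontangential maximal function of $\nabla h$ has $L^2(\partial\oo)$ norm at most $C\|\gamma\|_{L^2(\partial\oo)}$. A linear change of variables gives the same for $L$ and the conormal derivative. Integrating over parallel graphs in each chart, and using the energy estimate away from the boundary, we obtain
\begin{equation}\label{JK}
[\nabla h]\le C\|\gamma\|_{L^2(\partial\oo)} .
\end{equation}

By the equation for $w$, in $\rr^d$ we have
\[
-\DIV\big(1_\oo\DD_0\nabla w+1_{\rr^d\setminus\oo}\wt G\big)=1_\oo f-\DIV\wt G .
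\]
Let $w_1$, with $\nabla w_1\in L^2(\rr^d)$, solve the equation in which $-Lw_1$ equals this function. Applying the Fourier transform to the two representations gives $\|\nabla w_1\|\le C(\|w\|_1+\|G\|)$ and $\|\nabla^2w_1\|\le CD$. By \eqref{trace},
\[
[\nabla w_1]+\|\nabla w_1\|_{L^2(\partial\oo)}+\|G\|_{L^2(\partial\oo)}\le CK .
\]
The function $h:=w-w_1$ solves $Lh=0$ in $\oo$, with conormal derivative $(G-\DD_0\nabla w_1)\cdot\nu$. So \eqref{JK} gives $[\nabla h]\le CK$, and therefore $[\nabla\wt w]\le CK$.

For $x\in\oo$ let $h^*(x)$ be the quadratic mean of $|\nabla h|$ over $B(x,\rho(x)/2)$, and let $h^*=0$ outside $\oo$. Fubini's theorem gives $[h^*]\le C[\nabla h]$. Put
\[
H_0:=\M\nabla^2w_1,\qquad H_1:=\M\nabla\wt w+h^* .
\]
These functions satisfy the stated norm bounds, and the pointwise estimates involving $\R_0$ are immediate. In the layer, all left sides are at most $C\M\nabla\wt w$, which proves the remaining estimates there.

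In the interior we have $w^\sharp=Sw_1+Sh$. The contributions of $w_1$ to the estimates involving $\R_1$ and $\R_2$ are at most $C\eps\M\nabla^2w_1$; for $\nabla Sw_1-\nabla w_1$ this is Poincar\'e's inequality. For $h$ we have $LSh=0$, and interior regularity gives $|\nabla^{k+1}h|\le C\rho(x)^{-k}h^*(x)$ on $B(x,\rho(x)/4)$. Since $S$ preserves affine functions, also $|\nabla Sh-\nabla h|\le C(\eps/\rho(x))^2h^*(x)$ on $B_x$. This completes the proof.\hfill$\square$

\footnotesize
\begin{thebibliography}{WXZ20}
\bibitem[CDG08]{CDG} D.~Cioranescu, A.~Damlamian, G.~Griso. The periodic unfolding method in homogenization. \emph{SIAM J. Math. Anal.} 40 (2008).
\bibitem[GS17]{GS} J.~Geng, Z.~Shen. Convergence rates in parabolic homogenization with time-dependent periodic coefficients. \emph{J. Funct. Anal.} 272 (2017).
\bibitem[Gri06]{Gri} G.~Griso. Interior error estimate for periodic homogenization. \emph{Anal. Appl.} 4 (2006).
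\bibitem[JK81]{JK} D.~Jerison, C.~Kenig. The Neumann problem on Lipschitz domains. \emph{Bull. Amer. Math. Soc.} 4 (1981).
\bibitem[KAM14]{KAM} O.~Krehel, T.~Aiki, A.~Muntean. Homogenization of a thermo-diffusion system with Smoluchowski interactions. \emph{Netw. Heterog. Media} 9 (2014).
\bibitem[KLS12]{KLS} C.~Kenig, F.~Lin, Z.~Shen. Convergence rates in $L^2$ for elliptic homogenization problems. \emph{Arch. Ration. Mech. Anal.} 203 (2012).
\bibitem[KM17]{KM} V.~A.~Khoa, A.~Muntean. Correctors justification for a Smoluchowski--Soret--Dufour model posed in perforated domains. arXiv:1704.01790.
\bibitem[Mit97]{Mit} D.~Mitrea. The method of layer potentials for non-smooth domains with arbitrary topology. \emph{Integral Equations Operator Theory} 29 (1997).
\bibitem[MR16]{MR} A.~Muntean, S.~Reichelt. Corrector estimates for a thermo-diffusion model with weak thermal coupling. arXiv:1610.00945.
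\bibitem[MS15]{MS} Yu.~M.~Meshkova, T.~A.~Suslina. Homogenization of initial boundary value problems for parabolic systems with periodic coefficients. arXiv:1503.05892.
\bibitem[MV97]{MV} S.~Moskow, M.~Vogelius. First-order corrections to the homogenised eigenvalues of a periodic composite medium. A convergence proof. \emph{Proc. Roy. Soc. Edinburgh Sect. A} 127 (1997).
\bibitem[Sen26]{Sen} N.~N.~Senik. Homogenization for piecewise locally periodic problems on a domain. arXiv:2611.38763.
\bibitem[She17]{Shen} Z.~Shen. Boundary estimates in elliptic homogenization. \emph{Anal. PDE} 10 (2017).
\bibitem[Sus13]{Sus} T.~A.~Suslina. Homogenization of the Neumann problem for elliptic systems with periodic coefficients. \emph{SIAM J. Math. Anal.} 45 (2013).
\bibitem[Ver84]{Ver} G.~Verchota. Layer potentials and regularity for the Dirichlet problem for Laplace's equation in Lipschitz domains. \emph{J. Funct. Anal.} 59 (1984).
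\bibitem[WXZ20]{WXZ} L.~Wang, Q.~Xu, P.~Zhao. Suboptimal error estimates for linear elasticity systems on perforated domains. arXiv:2001.06874.
\bibitem[Xu16]{Xu} Q.~Xu. Convergence rates for general elliptic homogenization problems in Lipschitz domains. \emph{SIAM J. Math. Anal.} 48 (2016).
\bibitem[ZP05]{ZP} V.~V.~Zhikov, S.~E.~Pastukhova. On operator estimates for some problems in homogenization theory. \emph{Russ. J. Math. Phys.} 12 (2005).
\end{thebibliography}

\end{document}
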